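\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cotens}{\mathbin{\square}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Braided tensor products]
{Braided tensor products of amenable operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a compact quantum group. We decide whether the braided tensor
product of a nuclear $\G$-algebra and a nuclear $\hG$-algebra must be nuclear,
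and likewise for injective von Neumann algebras. The answer is yes if $\G$ is
of Kac type. It is no for $SU_q(2)$ whenever $q^{-2}$ is at least the smallest
Pisot number, even if the second algebra is of type~I. The obstruction is a
bound on the multiplicities of an ergodic action. We also show that a positive
answer for any of the remaining values of $q$ would put a new restriction on
the indices of irreducible hyperfinite subfactors.
\end{abstract}
\maketitle

{\sc Introduction.}

The tensor product of two algebras on which a quantum group acts does not, in
general, carry a diagonal action. Its place is taken by the {\em braided tensor
product\/}, in which the two factors commute only up to the actions. The
construction was developed for $C^*$-algebras in \cite{Va}, \cite{NV},
\cite{MRW}, and for von Neumann algebras in \cite{DK}. In its basic form, it
assigns an algebra $A\boxtimes B$ to an action of a quantum group $\G$ on $A$
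and an action of the dual $\hG$ on $B$.

Ordinary tensor products preserve nuclearity and injectivity. We consider the
corresponding permanence problem:
\begin{center}
{\em If $A$ and $B$ are nuclear (injective), is the same true of $A\boxtimes B$?}
\end{center}
The usual proof is not available, because the braided tensor product of two
completely bounded maps need not exist unless the maps are equivariant
\cite{DK}. Moreover, an injective algebra need not be equivariantly injective
\cite{DH}. For non-compact groups the answer is easily seen to be negative. If
$\Gamma$ is a lattice in $G=SL_2(\mathbb{R})$, then the braided tensor product
of $C_0(G/\Gamma)$ and $C^*_r(G)$ is the reduced crossed product, which is
Morita equivalent to $C^*_r(\Gamma)$. The case of interest is therefore that of
a compact quantum group, for which we know of no answer in the literature.

We prove that the answer is positive for every compact quantum group of Kac
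type, with no amenability assumption (Theorem~\ref{kac}). Our main result is
that it is negative for $SU_q(2)$, although both this quantum group and its
dual are amenable (Theorem~\ref{main}). We obtain counterexamples for all $q$
with
$$
0<|q|\le\vartheta^{-1/2}=0.8688\ldots,\qquad
\text{where }\vartheta>1,\quad\vartheta^3=\vartheta+1,
$$
and for certain isolated larger values. In all of them, $B$ is a direct sum of
algebras of compact operators. We do not decide the question for every $q$.
However, we show that a positive answer for a single remaining $q$ would exclude
$(q+q^{-1})^2$ as the index of an irreducible hyperfinite subfactor. This would
be an instance of a conjecture of Popa \cite{Po3}.

The proofs pass from braided tensor products to cotensor products, and the
closest earlier work concerns the latter. The algebra of a free orthogonal
quantum group is the cotensor product of two ergodic actions of $SU_q(2)$, by
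\cite{BDV}, \cite{DV}, and Vaes and Vergnioux \cite{VVe} used this monoidal
equivalence to prove exactness. Together with our Proposition~\ref{corner}, that
description already gives counterexamples, but only in the range
$|q|+|q|^{-1}\ge3$, that is, $|q|\le0.38\ldots$. Cotensor squares of general
ergodic actions were studied as quantum hypergroups by De~Ro \cite{DR}. Our
additional ingredient is an inequality. If such a cotensor square is injective,
then every irreducible representation $u$ has multiplicity at most
$$
\sqrt{\dim u\cdot\dim_q u}.
$$
This is the geometric mean of the bound $\dim u$ for compact groups \cite{HLS}
and the general bound $\dim_q u$ of Boca \cite{Bo}.

Section~\ref{sec1} fixes the notation and relates the two kinds of product.
Section~\ref{sec2} treats quantum groups of Kac type. The inequality is proved
in Section~\ref{sec3}. In Section~\ref{sec4} it is applied to ergodic actions
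of $SU_q(2)$ coming from trees, and in Section~\ref{sec5} to minimal actions and
subfactors.

\bigskip

\section{Braided tensor products and cotensor products}\label{sec1}

\subsection{Compact quantum groups and their actions}

We refer to \cite{NT} for the facts in this subsection. Let $\G$ be a compact
quantum group, with reduced $C^*$-algebra $C(\G)$, von Neumann algebra
$L^\infty(\G)$, comultiplication $\Delta$, Haar state $h$ and unitary antipode
$R$.

In each class of irreducible unitary representations, fix a matrix
$u=(u_{ij})_{i,j=1}^n$, with $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$, whose
Woronowicz matrix is diagonal with entries $Q_1,\dots,Q_n>0$. We write
$$
n=\dim u,\qquad d=\dim_qu=\sum_iQ_i=\sum_iQ_i^{-1}.
$$
Coefficients of inequivalent representations are orthogonal, and
\begin{equation}\label{orth}
h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\frac{Q_j}{d},\qquad
h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\frac{1}{Q_id}.
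\end{equation}
The matrix $u^c=(Q_i^{1/2}u_{ij}^*Q_j^{-1/2})_{i,j}$ is an irreducible unitary
representation, and
\begin{equation}\label{antipode}
R(u_{ij})^*=Q_j^{1/2}Q_i^{-1/2}u_{ji}.
\end{equation}
We always have $n\le d$. The quantum group is of {\em Kac type\/} if $h$ is a
trace, or equivalently if $n=d$ for all $u$. In that case all $Q_i=1$.

We treat $C^*$-algebras and von Neumann algebras in parallel. Tensor products
are spatial. In the von Neumann algebra setting, homomorphisms are normal and
closures are $\sigma$-weak. A {\em right action\/} on a $C^*$-algebra $A$ is an
injective ${}^*$-homomorphism $\alpha:A\to A\otimes C(\G)$ such that
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and
$\alpha(A)(1\otimes C(\G))$ spans a dense subspace of $A\otimes C(\G)$. For a
von Neumann algebra, $\alpha$ is unital, $C(\G)$ is replaced by $L^\infty(\G)$,
and the density condition is automatic. {\em Left actions\/}
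$\gamma:C\to C(\G)\otimes C$ are defined symmetrically. Fixed point algebras are
denoted by $A^\alpha$ and $C^\gamma$. An action on a unital algebra is
{\em ergodic\/} if only the scalars are fixed.

\begin{defn}\label{rows}
A {\em $u$-row\/} in $A$ is a tuple $x=(x_1,\dots,x_n)$, and a
{\em $u$-column\/} in $C$ is a tuple $y=(y_1,\dots,y_n)$, such that
$$
\alpha(x_j)=\sum_ix_i\otimes u_{ij},\qquad
\gamma(y_i)=\sum_ju_{ij}\otimes y_j.
$$
The {\em multiplicity\/} $m(u)$ is the dimension of the space of $u$-rows. The
{\em cotensor product\/} $A\cotens C$ is the closed linear span in $A\otimes C$
of the elements $\sum_ix_i\otimes y_i$, where $u$ is irreducible, $x$ is a
$u$-row and $y$ is a $u$-column.
\end{defn}

The entries of the rows span a dense subspace of $A$, and the same holds for the
columns in $C$. For an ergodic action all multiplicities are finite \cite{Bo}.

\subsection{The braided tensor product}

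Suppose that $\hG$ acts on $B$, and let $C$ be the reduced crossed product. It
comes with the dual action $\gamma$ of $\G$ and a unital ${}^*$-homomorphism $j$
from $C(\G)$ into the multiplier algebra of $C$, such that
\begin{equation}\label{landstad}
\gamma\circ j=(\id\otimes j)\circ\Delta,\qquad C^\gamma=B.
\end{equation}
Conversely, any left action $\gamma$ on an algebra $C$, together with a unital
$j$ satisfying the first equation, arises in this way from an action of $\hG$
on $C^\gamma$. This is the quantum version of Landstad's theorem. See
\cite[Theorem~6.7]{Va} for $C^*$-algebras and \cite[Proposition~1.22]{VVa} for
von Neumann algebras, where $j$ is defined on $L^\infty(\G)$.

In these terms, the definition in \cite{MRW}, \cite{DK}, taken for the canonical
pairing of $\G$ with $\hG$, reads as follows.

\begin{defn}
Let $\alpha$ be a right action of $\G$ on $A$, and let $B$, $C$, $j$ be as
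above. The {\em braided tensor product\/} is
$$
A\boxtimes B=\overline{\operatorname{span}}\,
\bigl\{(\id\otimes j)\alpha(a)\,(1\otimes b):a\in A,\ b\in B\bigr\}.
$$
It is a closed ${}^*$-subalgebra of $A\otimes C$.
\end{defn}

\begin{lem}\label{identify}
We have $A\boxtimes B=A\cotens C$.
\end{lem}

\begin{proof}
If $b_1,\dots,b_n\in B$, then $y_i=\sum_kj(u_{ik})b_k$ defines a $u$-column, by
\eqref{landstad}. Conversely, let $y$ be a $u$-column and put
$b_k=\sum_ij(u_{ik})^*y_i$. Since $u$ is unitary,
$$
\gamma(b_k)=\sum_{i,l,m}u_{il}^*u_{im}\otimes j(u_{lk})^*y_m=1\otimes b_k
\quad\text{and}\quad y_i=\sum_kj(u_{ik})b_k.
$$
So every column has this form. For a $u$-row $x$, we then have
$$
\sum_ix_i\otimes y_i=\sum_k(\id\otimes j)\alpha(x_k)\,(1\otimes b_k).
$$
The left sides span a dense subspace of $A\cotens C$, and the right sides span a
dense subspace of $A\boxtimes B$.
\end{proof}

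Every cotensor product is a corner of a braided tensor product. This follows
from the usual stabilization of an action by the regular representation.

\begin{prop}\label{corner}
Let $\alpha$ be a right action of $\G$ on a unital algebra $A$, and $\beta$ a
left action on a unital algebra $D$. There is an algebra $B$ with an action of
$\hG$ such that:
\begin{enumerate}
\item $A\cotens D$ is isomorphic to a corner $e(A\boxtimes B)e$, for a projection
$e\in A\boxtimes B$;
\item if $D$ is nuclear (injective), then so is $B$;
\item if $\beta$ is ergodic, then $B$ is a $c_0$-direct sum of algebras of
compact operators (a direct product of type~I factors).
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi_0\in L^2(\G)$ be the cyclic vector of $h$. Let $W$ be the multiplicative
unitary given by $W^*(a\xi_0\otimes b\xi_0)=\Delta(b)(a\xi_0\otimes\xi_0)$, so
that
$$
\Delta(a)=W^*(1\otimes a)W,\qquad(\Delta\otimes\id)(W)=W_{13}W_{23}.
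$$
Put $C=\KK(L^2(\G))\otimes D$, with $\BB(L^2(\G))$ in place of the compact
operators in the von Neumann algebra setting. The formulas
$$
\gamma(k\otimes y)=W_{12}^*\,k_2\,\beta(y)_{13}\,W_{12},\qquad j(a)=a\otimes1
$$
define a left action on $C$ and a homomorphism satisfying the first equation in
\eqref{landstad}. So $\hG$ acts on $B=C^\gamma$, with crossed product $C$.

(1). Let $p_0$ be the projection onto $\mathbb{C}\xi_0$, and $p=p_0\otimes1$.
Since $W$ fixes $L^2(\G)\otimes\xi_0$ pointwise, we have $p\in B$, and
$y\mapsto p_0\otimes y$ is an equivariant isomorphism of $D$ onto $pCp$. If $y$
is a column in $C$, then $(py_ip)_i$ is a column in $pCp$. By
Lemma~\ref{identify}, the projection $e=1\otimes p$ satisfies
$e(A\boxtimes B)e=A\cotens pCp$.

(2). The map $(h\otimes\id)\gamma$ is a conditional expectation of $C$ onto $B$.

(3). Let $z$ be the projection onto the subspace of $L^2(\G)$ spanned by the
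coefficients of finitely many irreducible representations. Then $1\otimes z$
commutes with $W$, so $z\otimes1\in B$. An element of
$(z\otimes1)B(z\otimes1)$ is a matrix of fixed finite size over $D$, on which
$\beta$ acts as conjugation by the finite dimensional representation
$W(1\otimes z)$. Its entries therefore lie in a fixed finite sum of isotypic
subspaces of $D$, and these are finite dimensional by ergodicity. Thus $B$ has
an approximate unit of projections with finite dimensional corners, which gives
the claim.
\end{proof}

\section{Quantum groups of Kac type}\label{sec2}

When $h$ is a trace, there is a conditional expectation onto the range of
$\Delta$. This standard tool (see \cite{Ru}, and \cite{DH} for its use with
actions) gives an expectation onto every cotensor product.

\begin{lem}\label{expectation}
Let $\G$ be of Kac type, with a right action $\alpha$ on $A$ and a left action
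$\gamma$ on $C$. There is a completely positive contraction
$\mathcal{E}:A\otimes C\to A\cotens C$ which is the identity on $A\cotens C$.
\end{lem}

\begin{proof}
Let $\Delta^\sharp$ be the trace preserving conditional expectation of
$L^\infty(\G)\otimes L^\infty(\G)$ onto $\Delta(L^\infty(\G))$, followed by
$\Delta^{-1}$. By \eqref{orth},
$$
\Delta^\sharp(u_{ij}\otimes v_{kl})=\delta_{uv}\,\delta_{jk}\,n^{-1}u_{il}.
$$
In particular, $\Delta^\sharp$ maps $C(\G)\otimes C(\G)$ into $C(\G)$. For a
$u$-row $x$ and a $v$-column $y$, we get
$$
(\id\otimes\Delta^\sharp\otimes\id)(\alpha\otimes\gamma)(x_j\otimes y_k)
=\frac{\delta_{uv}\delta_{jk}}{n}\,
(\alpha\otimes\id)\Bigl(\sum_lx_l\otimes y_l\Bigr).
$$
So we may take $\mathcal{E}=(\alpha\otimes\id)^{-1}
(\id\otimes\Delta^\sharp\otimes\id)(\alpha\otimes\gamma)$.
\end{proof}

The lemma alone is not enough, since the crossed product $C$ need not be nuclear
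when $B$ is. We also use the fact that an inner action can be untwisted.

\begin{theorem}\label{kac}
Let $\G$ be a compact quantum group of Kac type. Suppose $\G$ acts on $A$ and
$\hG$ acts on $B$.
\begin{enumerate}
\item If $A$ and $B$ are injective von Neumann algebras, then $A\boxtimes B$ is
injective.
\item If $A$ and $B$ are nuclear $C^*$-algebras, then $A\boxtimes B$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $A$ faithfully and with infinite multiplicity on a Hilbert space
$\HH$, in such a way that $\alpha(a)=U(a\otimes1)U^*$ for a unitary $U$ with
$(\id\otimes\Delta)(U)=U_{12}U_{13}$. For instance, identify $A$ with
$\alpha(A)$ and let $U$ be a multiple of the right regular representation. Put
$\widetilde U=(\id\otimes j)(U)$. Then
\begin{equation}\label{untwist}
(\id\otimes j)\alpha(a)=\widetilde U(a\otimes1)\widetilde U^*,\qquad
(\id\otimes\gamma)(\widetilde U)=U_{12}\widetilde U_{13}.
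\end{equation}
The second equation shows that $\widetilde U^*(1\otimes b)\widetilde U$ is fixed
by $\id\otimes\gamma$, for all $b\in B$.

(1). By \eqref{untwist},
$$
A\boxtimes B\subseteq\widetilde U\bigl(\BB(\HH)\otimes B\bigr)\widetilde U^*
\subseteq\BB(\HH)\otimes C,
$$
and the algebra in the middle is injective. A conditional expectation of
$\BB(\HH)$ onto $A$ induces one of $\BB(\HH)\otimes C$ onto $A\otimes C$, even if
it is not normal \cite{To}. Composing with $\mathcal{E}$, we get a conditional
expectation onto $A\cotens C=A\boxtimes B$. Now restrict it to the middle
algebra.

(2). By nuclearity, $\id_A$ is a point-norm limit of compositions
$\theta_2\theta_1$ of completely positive contractions $\theta_1:A\to M_m$ and
$\theta_2:M_m\to A$. Since the representation of $A$ has infinite multiplicity,
each $\theta_1$ is a point-norm limit of maps $a\mapsto V^*aV$, with
$V:\mathbb{C}^m\to\HH$ a contraction (see \cite[Section~1.7]{BO}). The finite
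rank projections $e$ such that $e\otimes1$ commutes with $U$ increase to $1$. So
we may assume that $V=eV$ for such an $e$. We obtain a net of pairs
$(e,\theta)$, with $\theta:\BB(e\HH)\to A$ a completely positive contraction,
such that $\theta(eae)\to a$ for all $a\in A$.

By \eqref{untwist}, compression by $e\otimes1$ maps $A\boxtimes B$ into
$$
\widetilde U\bigl(\BB(e\HH)\otimes B\bigr)\widetilde U^*
\subseteq\BB(e\HH)\otimes C,
$$
which is a nuclear $C^*$-algebra. The map $\mathcal{E}\circ(\theta\otimes\id)$
sends it back into $A\boxtimes B$, and the compositions converge pointwise to the
identity. Hence $A\boxtimes B$ is nuclear.
\end{proof}

\section{A multiplicity bound}\label{sec3}

From now on $\G$ is an arbitrary compact quantum group. In this section $\alpha$
is a right action on a von Neumann algebra $M$, and $\varphi$ is a faithful
normal state with $(\varphi\otimes\id)\alpha=\varphi(\,\cdot\,)1$.

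\subsection{The cotensor square}

Let $\overline M$ be the conjugate von Neumann algebra. Thus $x\mapsto\bar x$ is
conjugate linear, multiplicative and ${}^*$-preserving, and it preserves the
norms of matrices when applied entrywise. The map $a\mapsto R(a)^*$ has the same
properties and flips the comultiplication. So, in Sweedler notation,
$$
\bar\alpha(\bar x)=R(x_{(1)})^*\otimes\overline{x_{(0)}}
$$
defines a left action on $\overline M$. The same construction applies to
$C^*$-algebras.

By \eqref{antipode}, the $u$-columns in $\overline M$ are exactly the tuples
$(Q_i^{-1/2}\bar y_i)_i$, where $y$ is a $u$-row in $M$. Therefore the von Neumann
algebra
$$
S=M\cotens\overline M
$$
is the closed span of the elements
\begin{equation}\label{sxy}
s(x,y)=\sum_iQ_i^{-1/2}\,x_i\otimes\bar y_i,
\end{equation}
where $x$ and $y$ are rows for the same irreducible representation. Let $\psi$ be
the restriction of $\varphi\otimes\bar\varphi$ to $S$. It is a faithful normal
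state.

The space of $u$-rows carries two inner products,
$$
\ell(x,y)=\varphi\Bigl(\sum_ix_iy_i^*\Bigr),\qquad
r(x,y)=\varphi\Bigl(\sum_iQ_i^{-1}y_i^*x_i\Bigr).
$$
Both sums belong to $M^\alpha$, because $u$ and $u^c$ are unitary. The invariance
of $\varphi$ and \eqref{orth} give
\begin{equation}\label{twopoint}
\varphi(x_iy_j^*)=\delta_{ij}\frac{Q_i}{d}\,\ell(x,y),\qquad
\varphi(y_j^*x_i)=\delta_{ij}\frac1d\,r(x,y).
\end{equation}
Both expressions vanish if $x$ and $y$ are rows for inequivalent representations.

\begin{defn}
A non-zero $u$-row $x$ is {\em modular\/} if there is $\kappa_x>0$ such that
$\ell(x,y)=\kappa_x\,r(x,y)$ for all $u$-rows $y$. We then write
$$
w(x)=\sqrt{\ell(x,x)\,r(x,x)}.
$$
\end{defn}

Let $\xi$ be the cyclic vector in the GNS space of $(S,\psi)$, and let
$J\nabla^{1/2}$ be the polar decomposition of the closure of
$z\xi\mapsto z^*\xi$.

\begin{lem}\label{lower}
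If $x,y$ are modular $u$-rows and $s=s(x,y)$, then
$$
\langle sJsJ\xi,\xi\rangle=\frac{w(x)\,w(y)}{d}.
$$
\end{lem}

\begin{proof}
Let $x',y'$ be $u$-rows and $z=s(x',y')$. From \eqref{twopoint} and
$\sum_iQ_i=\sum_iQ_i^{-1}=d$, we find
$$
\psi(sz^*)=\frac1d\,\ell(x,x')\,\overline{\ell(y,y')},\qquad
\psi(z^*s)=\frac1d\,r(x,x')\,\overline{r(y,y')}.
$$
Both vanish if $x',y'$ are rows for another irreducible representation. Hence
$\psi(sz^*)=\kappa\,\psi(z^*s)$ with $\kappa=\kappa_x\kappa_y$, and by normality
this holds for all $z\in S$. This means that $\nabla s\xi=\kappa\,s\xi$. Therefore
$$
\langle sJsJ\xi,\xi\rangle=\langle Js\xi,J\nabla^{1/2}s\xi\rangle
=\sqrt\kappa\,\psi(s^*s)=\sqrt{\psi(ss^*)\,\psi(s^*s)},
$$
which equals $w(x)w(y)/d$.
\end{proof}

\subsection{The inequality}

An injective von Neumann algebra is semidiscrete (\cite{Co}; see \cite{BO} for
the general case). So if $S$ is injective, then any finite family $(s_k)$ in $S$
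satisfies
\begin{equation}\label{connes}
\Bigl\|\sum_ks_kJs_kJ\Bigr\|\le\Bigl\|\sum_ks_k\otimes\bar s_k\Bigr\|,
\end{equation}
where the norm on the right is the spatial one. Violating \eqref{connes} is a
well-known way of disproving injectivity. For the elements \eqref{sxy}, the right
side is governed by the classical dimension $n$, as we now show.

\begin{prop}\label{inequality}
Assume that $S=M\cotens\overline M$ is injective. Let $x^1,\dots,x^m$ be modular
$u$-rows, and let $\lambda_1,\dots,\lambda_m>0$. Define an $n\times m$ matrix $Y$
and an $m\times n$ matrix $Z$ over $M$ by
$$
Y_{ia}=\lambda_aQ_i^{-1/2}x^a_i,\qquad Z_{aj}=\lambda_a^{-1}x^a_j.
$$
Then
$$
\Bigl(\sum_aw(x^a)\Bigr)^2\le n\,d\,\|Y\|^2\,\|Z\|^2.
$$
\end{prop}

\begin{proof}
Put $s_{ab}=s(x^a,x^b)$, and define $T\in M_n(M\otimes\overline M)$ by
$$
T_{ij}=\sum_aQ_i^{-1/2}\,x^a_i\otimes\overline{x^a_j}
=\sum_a(Y_{ia}\otimes1)(1\otimes\overline{Z_{aj}}).
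$$
Then $\|T\|\le\|Y\|\,\|Z\|$. In $M\otimes\overline M\otimes\overline M\otimes M$,
we have
\begin{align*}
\sum_{a,b}s_{ab}\otimes\overline{s_{ab}}
&=\sum_{a,b,i,j}Q_i^{-1/2}Q_j^{-1/2}\,
x^a_i\otimes\overline{x^b_i}\otimes\overline{x^a_j}\otimes x^b_j\\
&=\sum_{i,j}(T_{ij})_{13}\,(T_{ji})_{42}.
\end{align*}
The last expression is the sum of the $n$ diagonal entries of the matrix product
$T_{13}T_{42}$. So its norm is at most $n\|T\|^2$. By Lemma~\ref{lower} and
\eqref{connes},
$$
\frac1d\Bigl(\sum_aw(x^a)\Bigr)^2
=\sum_{a,b}\langle s_{ab}Js_{ab}J\xi,\xi\rangle\le n\,\|Y\|^2\,\|Z\|^2.
$$
\end{proof}

\begin{theorem}\label{bound}
Let $\G$ act ergodically on a von Neumann algebra $M$. If $M\cotens\overline M$
is injective, then every irreducible representation $u$ satisfies
$$
m(u)^2\le\dim u\cdot\dim_qu.
$$
\end{theorem}

\begin{proof}
The equation $(\id\otimes h)\alpha=\varphi(\,\cdot\,)1$ defines a faithful normal
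invariant state. The space of $u$-rows is finite dimensional, so it has a basis
$x^1,\dots,x^m$ that is orthogonal for both $\ell$ and $r$. These rows are
modular. After rescaling them, we have
$$
\ell(x^a,x^b)=\delta_{ab}\lambda_a^2,\qquad
r(x^a,x^b)=\delta_{ab}\lambda_a^{-2},
$$
for some $\lambda_a>0$. In particular, $w(x^a)=1$.

By ergodicity, the sums in the definitions of $\ell$ and $r$ are already scalars.
Hence
$$
(Y^*Y)_{ab}=\lambda_a\lambda_b\,r(x^b,x^a)=\delta_{ab},\qquad
(ZZ^*)_{ab}=\lambda_a^{-1}\lambda_b^{-1}\,\ell(x^a,x^b)=\delta_{ab}.
$$
So $Y$ and $Z$ are contractions, and Proposition~\ref{inequality} gives
$m^2\le nd$.
\end{proof}

\section{Ergodic actions of $SU_q(2)$}\label{sec4}

Let $0<|q|<1$ and $t=|q|^{-1}$. For $\theta>1$, write
$[k]_\theta=(\theta^k-\theta^{-k})/(\theta-\theta^{-1})$. The irreducible
representations $u_0,u_1,\dots$ of $SU_q(2)$ satisfy
$$
\dim u_k=k+1,\qquad\dim_qu_k=[k+1]_t,\qquad
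u_1\otimes u_k\cong u_{k-1}\oplus u_{k+1}\quad(k\ge1).
$$
Define polynomials by $P_0=1$, $P_1(x)=x$ and $P_{k+1}=xP_k-P_{k-1}$, so that
$P_k(\theta+\theta^{-1})=[k+1]_\theta$.

\subsection{Actions coming from trees}

De~Commer and Yamashita \cite{DY1}, \cite{DY2} classified the ergodic actions of
$SU_q(2)$ in terms of weighted graphs. We need only the following case of their
existence theorem. A graph and its adjacency matrix are denoted by the same
letter.

\begin{theorem}[De Commer--Yamashita]\label{DY}
Let $\Lambda$ be a tree of bounded degree, with a distinguished vertex $o$.
Suppose there is a strictly positive function $\mu$ on the vertices with
$\Lambda\mu=(t+t^{-1})\mu$. Then $SU_q(2)$ has an ergodic action on a unital
$C^*$-algebra such that
$$
m(u_k)=P_k(\Lambda)_{oo}\quad\text{for all }k\ge0.
$$
\end{theorem}

In the language of \cite{DY2}, giving the edge from $v$ to $v'$ the cost
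$\mu(v')/\mu(v)$ turns $\Lambda$ into a fair and balanced graph. The vertices are
the simple objects of the associated module category, and $u_1$ acts on them by
$\Lambda$. The action is the one attached to the object $o$.

The function $\mu$ need not be square summable. So one infinite tree gives
actions for a whole interval of values of $q$, all with the same multiplicities.
The next lemma provides enough trees.

\begin{lem}\label{trees}
Let $\vartheta=1.3247\ldots$ be the real root of $x^3=x+1$, and suppose that
$t\ge\sqrt\vartheta$. Then there are a tree $\Lambda$ of bounded degree and a
number $\theta>1$ such that:
\begin{enumerate}
\item $t<\theta^2$;
\item $\Lambda$ has a strictly positive eigenfunction with eigenvalue $t+t^{-1}$;
\item $\Lambda$ has a strictly positive, square summable eigenfunction with
eigenvalue $\theta+\theta^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a tree consisting of a center $o$, to which are attached $p\ge1$
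infinite arms and some finite arms with $l_1,l_2,\dots$ vertices. For $x>1$ and
$c\ge0$, define a positive function $\mu$ with $\mu(o)=1$ by giving its value at
distance $i$ from $o$, as follows:
\begin{itemize}
\item $[l+1-i]_x/[l+1]_x$ on a finite arm with $l$ vertices;
\item $x^{-i}+c\,(x^i-x^{-i})$ on one chosen infinite arm;
\item $x^{-i}$ on the other infinite arms.
\end{itemize}
The equation $\Lambda\mu=(x+x^{-1})\mu$ holds away from $o$. At $o$, it says that
$$
c\,(x-x^{-1})=f(x):=x+\frac{1-p}{x}-\sum_j\frac{[l_j]_x}{[l_j+1]_x}.
$$
So there is a positive eigenfunction if $f(x)\ge0$, and it is square summable if
$f(x)=0$. With $y=x^2$, a direct computation gives the following table.
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
\text{finite arms}&p&f(x)/x&\theta^2\\ \hline
1,\,2&1&\dfrac{y^3-y-1}{(y+1)(y^2+y+1)}&\vartheta\\
1&2&\dfrac{y^2-y-1}{y(y+1)}&\dfrac{1+\sqrt5}{2}\\
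\text{none}&p\ge3&\dfrac{y-(p-1)}{y}&p-1
\end{array}
$$
In each case $f(\theta)=0$, and $f(x)\ge0$ for $x\ge\theta$. Thus the tree has the
three required properties whenever $t\in[\theta,\theta^2)$.

The available values of $\theta^2$ are
$\vartheta,\frac{1+\sqrt5}2,2,3,4,\dots$, and each term of this sequence is
smaller than the square of the preceding one. Hence the intervals
$[\theta,\theta^2)$ cover $[\sqrt\vartheta,\infty)$.
\end{proof}

\subsection{The counterexamples}

\begin{theorem}\label{main}
Let $0<|q|<1$. Assume either that $q^{-2}\ge\vartheta$, or that $|q|+|q|^{-1}$ is
the norm of a finite tree. Let $\G=SU_q(2)$.
\begin{enumerate}
\item There are an injective von Neumann algebra $M$ with an ergodic action of
$\G$, and a direct product $N$ of type~I factors with an action of $\hG$, such
that $M\boxtimes N$ is not injective.
\item There are a unital nuclear $C^*$-algebra $A$ with an ergodic action of $\G$,
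and a $c_0$-direct sum $B$ of algebras of compact operators with an action of
$\hG$, such that $A\boxtimes B$ is not nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\Lambda$ and $\theta$ with the three properties in Lemma~\ref{trees}.
Under the second assumption, take the given finite tree, $\theta=t$, and the
Perron--Frobenius eigenvector. Fix a vertex $o$, and let $A$ be the algebra
provided by Theorem~\ref{DY}.

For an action of a coamenable compact quantum group, nuclearity of the fixed
point algebra implies nuclearity of the whole algebra \cite{DLRZ}. So $A$ is
nuclear. Its weak closure $M$ in the GNS representation of the invariant state is
therefore injective. The action extends to an ergodic action on $M$, with the same
multiplicities.

Let $\nu$ be the spectral measure of $\Lambda$ for the unit vector at $o$. By
property~(3), it has an atom at $\theta+\theta^{-1}$, of mass $c>0$ say. For even
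$k$, the polynomial $P_k$ is positive outside $[-2,2]$, and $|P_k|\le k+1$ on that
interval. Hence
$$
m(u_k)=\int P_k\,d\nu\ \ge\ c\,\theta^k-(k+1)\qquad(k\text{ even}).
$$
On the other hand,
$$
\dim u_k\cdot\dim_qu_k\le\frac{(k+1)\,t^k}{1-t^{-2}}.
$$
Since $\theta^2>t$, the inequality of Theorem~\ref{bound} fails for large even
$k$. So $M\cotens\overline M$ is not injective. It is the weak closure of
$A\cotens\overline A$, which therefore is not nuclear.

Finally, apply Proposition~\ref{corner} with $D=\overline M$ and with
$D=\overline A$. This gives algebras $N$ and $B$ of the stated form. Injectivity
and nuclearity pass to corners, so $M\boxtimes N$ is not injective and
$A\boxtimes B$ is not nuclear.
\end{proof}

\begin{rem}
The second assumption gives values of $q$ beyond the range of the first. For the
tree $E_{10}$, whose arms have $1$, $2$ and $6$ vertices, $q^{-2}=1.17628\ldots$
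is Lehmer's number and $|q|=0.9220\ldots$.
\end{rem}

\section{Minimal actions and the Jones index}\label{sec5}

Proposition~\ref{inequality} also applies to actions with a large fixed point
algebra. The next result is a counterpart of Popa's theorem \cite{Po2} that the
symmetric enveloping algebra of a subfactor with non-amenable standard invariant
is not injective.

\begin{theorem}\label{minimal}
Let $\G$ act on a von Neumann algebra $M$ so that $P=M^\alpha$ is a
$\mathrm{II}_1$ factor and $P'\cap M=\mathbb{C}1$. Suppose that some irreducible
representation $u$ with $\dim_qu>\dim u$ occurs in $M$. Then
$M\cotens\overline M$ is not injective.
\end{theorem}

\begin{proof}
Let $\tau$ be the trace of $P$, and $\varphi=\tau\circ(\id\otimes h)\alpha$. This
is a faithful normal invariant state, with $P$ in its centralizer. For an
$n$-dimensional unitary representation $v$, consider the von Neumann algebra
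$$
P_v=\Bigl\{X\in M_n(M):
\alpha(X_{ij})=\sum_{k,l}X_{kl}\otimes v_{ki}^*v_{lj}\Bigr\}.
$$
It contains $P$ as the constant diagonal matrices.

Since $P'\cap M=\mathbb{C}1$ and $u$ is irreducible, $P'\cap P_u=\mathbb{C}1$. The
map $X\mapsto d^{-1}\sum_iQ_i^{-1}X_{ii}$ is a conditional expectation of $P_u$
onto $P$. It has finite index, being the restriction of the slice map of a
faithful state on $M_n$. So $P_u$ is a $\mathrm{II}_1$ factor. This expectation is
the only normal one, so it preserves the trace. The same reasoning applies to
$u^c$.

The algebra $P_{1\oplus u}$ has diagonal corners $P$ and $P_u$, and its upper
right corner is the space of $u$-rows. It is finite, with center of dimension at
most $2$, so it has a faithful normal trace. For $u$-rows $x$ and $y$, this trace
takes the same value on $xy^*\in P$ and on $y^*x\in P_u$. Hence $\ell$ is a
positive multiple of $r$, and every non-zero $u$-row is modular.

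Fix such a row $x$, and let $\varepsilon>0$. The tuple $(Q_i^{-1/2}x_i^*)_i$ is a
$u^c$-row. Therefore
$$
X=(x_i^*x_j)_{i,j}\in P_u,\qquad
X'=(Q_i^{-1/2}x_ix_j^*Q_j^{-1/2})_{i,j}\in P_{u^c}.
$$
Inclusions of finite index have the relative Dixmier property \cite{Po1}: the norm
closed convex hull of the conjugates of an element by unitaries of the smaller
algebra meets the relative commutant. Here the relative commutants are trivial.
The scalars obtained are determined by applying $\varphi$ entrywise and using
\eqref{twopoint}. So there are unitaries $v_k,v'_l\in P$ and finite probability
vectors $(p_k)$, $(p'_l)$, with positive entries, such that
$$
\Bigl\|\sum_kp_k\,v_k^*Xv_k\Bigr\|\le\frac{r(x,x)}{d}+\varepsilon,\qquad
\Bigl\|\sum_lp'_l\,v'_lX'v_l'^*\Bigr\|\le\frac{\ell(x,x)}{d}+\varepsilon.
$$

Now take the rows $x^{(k,l)}=\sqrt{p_kp'_l}\;v'_l\,x\,v_k$, with all
$\lambda_{(k,l)}=1$. The two sums above are then $Z^*Z$ and $YY^*$, and
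$\sum_{k,l}w(x^{(k,l)})=w(x)$. If $M\cotens\overline M$ were injective, then
Proposition~\ref{inequality} would give, as $\varepsilon\to0$,
$$
w(x)^2\le n\,d\,\frac{w(x)^2}{d^2}.
$$
This contradicts $d>n$.
\end{proof}

\begin{cor}
Let $0<|q|<1$. Suppose that the hyperfinite $\mathrm{II}_1$ factor $\mathcal{R}$
has an irreducible subfactor of index $(q+q^{-1})^2$. Then the braided tensor
product over $SU_q(2)$ does not preserve injectivity.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, we may assume that $q^{-2}<\vartheta$. The index then lies
between $4$ and $2+\sqrt5$, so the principal graph is $A_\infty$ by a theorem of
Haagerup (see the introduction of \cite{Po3}). The even part of the standard
invariant thus gives a fully faithful unitary tensor functor from
$\operatorname{Rep}SO_q(3)$ to the bimodules over $\mathcal{R}$.

Such a functor is the spectral functor of an action of $SO_q(3)$ on a factor $M$,
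with fixed point algebra $\mathcal{R}$ and $\mathcal{R}'\cap M=\mathbb{C}1$
\cite{Ne}, \cite{JP}. The crossed product of $M$ by $SO_q(3)$ is the basic
construction for $\mathcal{R}\subseteq M$, so it is injective. By biduality and
the amenability of the dual of $SO_q(3)$, the factor $M$ is injective as well.
(This passage from subfactors to minimal actions is well known; compare
\cite{Ki}.)

Regard $M$ as an $SU_q(2)$-algebra. The representation $u_2$ occurs in it, and
$\dim_qu_2>3$. Theorem~\ref{minimal} and parts (1), (2) of
Proposition~\ref{corner} give an injective $N$ such that $M\boxtimes N$ is not
injective.
\end{proof}

\begin{rem}
We do not know whether the braided tensor product over $SU_q(2)$ preserves
injectivity for any $q$ with $0<|q|<1$. Popa \cite{Po3} expects the index of every
irreducible subfactor of $\mathcal{R}$ to be the squared norm of a graph. In
particular, there should be no such index in the interval
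$(4,\|E_{10}\|^2)=(4,\,4.026\ldots)$. By the Corollary, a positive answer for all
$|q|>0.9220\ldots$ would establish this gap.
\end{rem}

\bigskip

\end{document}
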